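\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{float,algorithm,algpseudocode}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}[lemma]{Fact}

\newcommand{\eps}{\varepsilon}
\newcommand{\ar}{\mathsf{AR}}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\dv}{\,\mathrm{d}v}
\newcommand{\hq}{\widehat{q}}
\newcommand{\tq}{\widetilde{q}}
\newcommand{\tQ}{\widetilde{Q}}
\newcommand{\tr}{\widetilde{r}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tO}{\widetilde{\mathcal{O}}}
\newcommand{\why}[1]{\mbox{\small\tt (#1)}}

\title{Learning Reserve Prices from the Tail of the Payment:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of the theorem of Jin, Lu and Xiao (ITCS~2023) on learning an anonymous reserve for the second-price auction. For any number of bidders, $\tO(\eps^{-2})$, $\tO(H\eps^{-2})$, $\tO(\eps^{-3})$ and $\tO(\eps^{-2})$ samples suffice when the values are, respectively, $[0,1]$-bounded, $[1,H]$-bounded, regular, and of monotone hazard rate (MHR). We keep their algorithm and their logarithmic factors, and bounded values may still be correlated.

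The original analysis decomposes the revenue loss anew for each family. We derive all four bounds from one inequality about the tail of the winner's payment. The only probabilistic result quoted without proof is Bernstein's inequality.
\end{abstract}

\section{Introduction}

A seller who wants to tune an auction to her bidders rarely knows their value distributions. What she has is a record of past bids. How long must this record be? For the revenue-optimal auction of Myerson \cite{M81}, the question was raised by Cole and Roughgarden \cite{CR14} and settled, up to logarithms, by Guo, Huang and Zhang \cite{GHZ19}. The answer grows linearly with the number of bidders $n$.

Jin, Lu and Xiao \cite{JLX23} proved that $n$ disappears from the answer for {\sf Anonymous Reserve}, the second-price auction in which all bidders face one reserve price. Their algorithm lowers the empirical distributions of the two highest values slightly, and then optimizes the reserve. Table~\ref{tbl} lists the resulting bounds. We reprove them using two observations.

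\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c||c||c|c|c|}
\hline
 & samples & cap $T$ & cost of the cap & bound on $\int_0^T\sqrt{Q_r}$\\
\hline\hline
$[0,1]$, additive & $\tO(\eps^{-2})$ & $1$ & $0$ & $1$\\ \hline
$[1,H]$ & $\tO(H\eps^{-2})$ & $H$ & $0$ & $\sqrt H\cdot\opt$\\ \hline
regular & $\tO(\eps^{-3})$ & $(5/\eps)\cdot\opt$ & $\le(\eps/2)\cdot\opt$ & $\sqrt{5/\eps}\cdot\opt$\\ \hline
MHR & $\tO(\eps^{-2})$ & $\infty$ & $0$ & $13\cdot\opt$\\ \hline
\end{tabular}
\caption{The bounds of \cite{JLX23}, and how each follows from inequality~\eqref{eq:intro}. Here $\opt$ is the optimal {\sf Anonymous Reserve} revenue. Single-bidder lower bounds \cite{HMR18,GHZ19} match all rows up to logarithms (the last row for discrete distributions).}
\label{tbl}
\end{table}

\medskip\noindent
{\bf The Payment.}
Let $Q_r(v)$ be the probability that the auction with reserve $r$ collects at least $v$. The revenue $\ar(r)$ is the integral of $Q_r$, and the algorithm maximizes the integral of a lower confidence bound on $Q_r$. With $m$ samples and $\beta=\tO(1/m)$, this bound is within $12\sqrt{\beta Q_r}$ of the truth. So the learned reserve $\tr$ satisfies, for every reserve $r$ and every cap $T$,
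\begin{equation}
\label{eq:intro}\tag{$\star$}
\ar(\tr)\ \ge\ \int_0^T Q_r(v)\dv-12\sqrt\beta\int_0^T\sqrt{Q_r(v)}\dv .
\end{equation}
Both bounded settings follow at once by Cauchy--Schwarz.

\medskip\noindent
{\bf Exactly One Bidder.}
For unbounded values, an assumption on each bidder must become a statement about the auction, at no cost in $n$. A plain union bound over the bidders does this. It loses little, because the event that \emph{exactly} one bidder reaches a price $v$ is no more likely than a sale at price $v$, whose probability is at most $\opt/v$.

\subsection{Comparison with Previous Approaches}

We retain the ``shrink-then-optimize'' framework of \cite{GHZ19,JLX23} and its use of revenue monotonicity. The rest of the proof in \cite{JLX23} is replaced as follows.
\begin{itemize}
\item \emph{Concentration.} They build a confidence band around the true distribution and invert it by a case analysis, with the help of a second shading function. We apply Bernstein's inequality directly at the endpoints of the intervals that the algorithm uses.
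\item \emph{Bounded values.} For $[1,H]$, they locate an optimal reserve and split the loss at a quantile of the second-highest value. We need neither step.
\item \emph{Regular values.} They truncate the two order statistics at different quantiles, pass through a hybrid instance and an auxiliary product distribution, and then bound two error terms. We cap the payment and reuse the bound for bounded values.
\item \emph{MHR values.} They prove an extreme value theorem by power series, bound the optimal reserve and the support of a shaded instance, and estimate three error terms. We get an exponential tail in one line and evaluate one integral.
\end{itemize}
In particular, our analysis constructs no auxiliary instance and never refers to an optimal reserve.

Feng and Jin \cite{FJ24} generalized the result of \cite{JLX23} to their quasi-regular and quasi-MHR families, which they showed to be closed under order statistics. We need no closure theorem, and our proof covers those families as written (see Section~\ref{sec:conclusion}).

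\subsection{Other Related Work}

Several ideas below are borrowed. Bounding a mean by integrating a confidence band is due to Anderson \cite{A69}; see also \cite{G08}. Bands made of one binomial interval per empirical level appear in \cite{O95}. Integrating a relative deviation bound over level sets, which produces the square root in \eqref{eq:intro}, is how Vapnik \cite{V98} and Cortes, Greenberg and Mohri \cite{CGM19} treat unbounded losses.

In auction theory, regular values are capped at $\cO(\opt/\eps)$ in \cite{DHP16,GHZ19,JLX23}, and exponential tails for the maximum of MHR values go back to Cai and Daskalakis \cite{CD15}. The single-bidder inequalities in Fact~\ref{fact:single} are standard \cite{AHNPY19,BMP63} and are also used in \cite{JLX23}.

\medskip\noindent
{\bf Organization.}
Section~\ref{sec:prelim} sets up the model. Section~\ref{sec:alg} states the algorithm and the theorem, and derives \eqref{eq:intro}. Section~\ref{sec:smooth} applies it to the four families. Two short proofs are in Appendix~\ref{app}.

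\section{Notation and Preliminaries}
\label{sec:prelim}

{\bf Notation.} We write $[n]=\{1,\dots,n\}$ and $(z)_+=\max\{z,0\}$.

\subsection{Probability}

An instance is a distribution $\mathcal F$ of value vectors $(s_1,\dots,s_n)\in\mathbb R_{\ge0}^n$. The two highest values are $s_{(1)}\ge s_{(2)}$, with $s_{(2)}=0$ if $n=1$. For $j\in[n]$ and $i\in\{1,2\}$, put
\[
p_j(v)=\Pr[s_j\ge v],\qquad F_j(v)=1-p_j(v),\qquad q_i(v)=\Pr[s_{(i)}\ge v].
\]
In the bounded settings, $\mathcal F$ is any distribution on $[0,1]^n$ or on $[1,H]^n$. In the other two settings the values are independent, and every $F_j$ satisfies the corresponding condition below.
\begin{itemize}
\item \emph{Regular.} $F_j$ has a density $f_j$ on an interval, possibly with an atom at the top, and the virtual value $\varphi_j(v)=v-p_j(v)/f_j(v)$ is non-decreasing.
\item \emph{MHR.} A function $L_j:\mathbb R_{\ge0}\to[-\infty,0]$, defined as follows, is concave. For a \emph{continuous} bidder, who may again have an atom at the top, $L_j=\ln p_j$. A \emph{discrete} bidder has values in $\{\Delta_j,2\Delta_j,\dots\}$, and $L_j$ interpolates $\ln p_j$ linearly between the points $0,\Delta_j,2\Delta_j,\dots$. An instance may contain bidders of both kinds.
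\end{itemize}
These conditions enter only through the next fact, proved in Appendix~\ref{app:single}.

\begin{fact}
\label{fact:single}
Let $0<u\le v$.
\begin{enumerate}
\item If $F_j$ is regular and $F_j(u)>0$, then $v\,p_j(v)\le u\,p_j(u)/F_j(u)$.
\item If $F_j$ is MHR, and $u$ is a multiple of $\Delta_j$ in the discrete case, then $p_j(v)\le p_j(u)^{v/u}$.
\end{enumerate}
\end{fact}

\subsection{Anonymous Reserve}

With reserve $r\ge0$, the seller collects $\max\{r,s_{(2)}\}$ if $s_{(1)}\ge r$, and nothing otherwise. For $v>0$, the payment is therefore at least $v$ with probability
\begin{equation}
\label{eq:Q}
Q_r(v)=\begin{cases}q_1(r)&\text{if }v\le r,\\ q_2(v)&\text{if }v>r.\end{cases}
\end{equation}
The payment never exceeds the highest value, so $Q_r\le q_1$. Integrating the tail gives the familiar revenue formula \cite{CGM15}:
\[
\ar(r)=\int_0^\infty Q_r(v)\dv=r\,q_1(r)+\int_r^\infty q_2(v)\dv .
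\]
The benchmark is $\opt=\sup_r\ar(r)$, which need not be attained. It is finite in all four settings. Indeed, an independent bidder faces a price that is independent of her value, so in the unbounded settings $\opt\le\sum_j\sup_v v\,p_j(v)$, and this is finite by Fact~\ref{fact:single}.

\section{Empirical Algorithm}
\label{sec:alg}

For a number of samples $m$ and a failure probability $\delta$, define
\[
\beta=\frac{\ln(8m/\delta)}{m},\qquad w(x)=\sqrt{2\beta x(1-x)}+4\beta\quad\text{for }x\in[0,1].
\]
The algorithm of \cite{JLX23} raises each empirical CDF value $y$ to $\min\{1,y+w(y)\}$. Since $w(y)=w(1-y)$, it reads as follows in terms of tails.\footnote{A maximizer exists. The function $x-w(x)$ is convex and negative at $0$, so its positive part is non-decreasing, and $\tq_1\ge\tq_2$. Hence the objective is non-decreasing on each left-open, right-closed interval into which the sample entries cut the positive axis, and it vanishes beyond the largest entry.}

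\begin{algorithm}[H]
\caption{The empirical algorithm of \cite{JLX23}}
\label{alg}
\textbf{Input:} $m$ independent value vectors drawn from $\mathcal F$
\begin{algorithmic}[1]
\State For $i\in\{1,2\}$, let $\hq_i(v)$ be the fraction of vectors whose $i$-th highest entry is at least $v$
\State For $i\in\{1,2\}$, let $\tq_i(v)=\big(\hq_i(v)-w(\hq_i(v))\big)_+$
\State \Return any reserve $\tr$ that maximizes $r\,\tq_1(r)+\int_r^\infty\tq_2(v)\dv$
\end{algorithmic}
\end{algorithm}

\begin{theorem}[{\cite[Theorem~1]{JLX23}}]
\label{thm}
Let $\eps,\delta\in(0,1)$. Algorithm~\ref{alg} achieves $\ar(\tr)\ge\opt-\eps$ with probability at least $1-\delta$, using
\begin{enumerate}
\item $\cO\big(\eps^{-2}\ln\frac{2}{\eps\delta}\big)$ samples if $\mathcal F$ is supported on $[0,1]^n$.
\end{enumerate}
It achieves $\ar(\tr)\ge(1-\eps)\cdot\opt$ with probability at least $1-\delta$, using
\begin{enumerate}
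\setcounter{enumi}{1}
\item $\cO\big(H\eps^{-2}\ln\frac{2H}{\eps\delta}\big)$ samples if $\mathcal F$ is supported on $[1,H]^n$;
\item $\cO\big(\eps^{-3}\ln\frac{2}{\eps\delta}\big)$ samples if $\mathcal F$ is regular;
\item $\cO\big(\eps^{-2}\ln\frac{2}{\eps\delta}\big)$ samples if $\mathcal F$ is MHR.
\end{enumerate}
\end{theorem}

\noindent
{\bf Analysis via Revenue Monotonicity.}
The first lemma, proved in Appendix~\ref{app:band}, says that $w$ is a valid confidence radius. Everything after it is deterministic.

\begin{lemma}
\label{lem:band}
With probability at least $1-\delta$, we have $|q_i(v)-\hq_i(v)|\le w(\hq_i(v))$ for both $i\in\{1,2\}$ and all $v\ge0$.
\end{lemma}

\begin{lemma}
\label{lem:sandwich}
On the event of Lemma~\ref{lem:band}, $q_i-12\sqrt{\beta q_i}\le\tq_i\le q_i$ pointwise, for both $i\in\{1,2\}$.
\end{lemma}

\begin{proof}
Fix $i$ and $v$, and write $q,x,\tq$ for $q_i(v),\hq_i(v),\tq_i(v)$. Since $q\ge0$ and $q\ge x-w(x)$, we have $q\ge\tq$. Next, each $y\in\{q,\tq\}$ satisfies $|y-x|\le w(x)\le\sqrt{2\beta x}+4\beta$, and this implies $|\sqrt y-\sqrt x|\le3\sqrt\beta$. The implication is trivial if $\sqrt y+\sqrt x\le3\sqrt\beta$, and otherwise
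\[
|\sqrt y-\sqrt x|=\frac{|y-x|}{\sqrt y+\sqrt x}\le\sqrt{2\beta}+\tfrac43\sqrt\beta\le3\sqrt\beta .
\]
Hence $q-\tq=(\sqrt q-\sqrt{\tq})(\sqrt q+\sqrt{\tq})\le6\sqrt\beta\cdot2\sqrt q$.
\end{proof}

\begin{lemma}[Payment Inequality]
\label{lem:payment}
On the event of Lemma~\ref{lem:band}, inequality~\eqref{eq:intro} holds for all $r\ge0$ and $T\in(0,\infty]$. In particular, for finite $T$,
\begin{equation}
\label{eq:cap}
\ar(\tr)\ \ge\ \int_0^TQ_r(v)\dv-12\sqrt{\beta\cdot T\cdot\opt}.
\end{equation}
\end{lemma}

\begin{proof}
Define $\tQ_r$ from $\tq_1,\tq_2$ as in \eqref{eq:Q}, so that Algorithm~\ref{alg} maximizes $\int_0^\infty\tQ_r$. Then
\begin{align*}
\ar(\tr)&\ge\textstyle\int_0^\infty\tQ_{\tr} &&\why{upper bound of Lemma~\ref{lem:sandwich}}\\
&\ge\textstyle\int_0^T\tQ_r &&\why{$\tr$ is a maximizer, and $\tQ_r\ge0$}\\
&\ge\textstyle\int_0^TQ_r-12\sqrt\beta\int_0^T\sqrt{Q_r}. &&\why{lower bound of Lemma~\ref{lem:sandwich}}
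\end{align*}
For finite $T$, Cauchy--Schwarz gives $\int_0^T\sqrt{Q_r}\le\big(T\int_0^TQ_r\big)^{1/2}\le\sqrt{T\cdot\opt}$.
\end{proof}

\section{Revenue Smoothness}
\label{sec:smooth}

We work on the event of Lemma~\ref{lem:band}, and show that the guarantees of Theorem~\ref{thm} hold once $\beta\le b$, where $b$ equals
\[
\frac{\eps^2}{144},\qquad\frac{\eps^2}{144H},\qquad\frac{\eps^3}{2880},\qquad\frac{\eps^2}{156^2}
\]
in the four settings respectively. This yields the stated sample sizes, because every $m\ge\frac2b\ln\frac{16}{b\delta}$ satisfies $m\beta=\ln\frac{bm}2+\ln\frac{16}{b\delta}\le bm$. In each setting we compare $\tr$ with an arbitrary reserve $r$, and the guarantee follows by taking the supremum over $r$.

\subsection{\texorpdfstring{$[0,1]$}{[0,1]}-Bounded Setting}

Here $Q_r$ vanishes above $1$, and $\opt\le1$. Inequality~\eqref{eq:cap} with $T=1$ gives
\[
\ar(r)-\ar(\tr)\le12\sqrt\beta\le\eps .
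\]

\subsection{\texorpdfstring{$[1,H]$}{[1,H]}-Bounded Setting}

Here $Q_r$ vanishes above $H$, and $\opt\ge\ar(1)\ge1$. Inequality~\eqref{eq:cap} with $T=H$ gives
\[
\ar(r)-\ar(\tr)\le12\sqrt{\beta H\cdot\opt}\le\eps\cdot\opt .
\]

\subsection{Continuous Regular Setting}

In this subsection and the next, the values are independent. The case $\opt=0$ is trivial. Rescaling the values preserves both families and rescales all reserves and revenues alike, so we may assume $\opt=1$. Then $v\,q_1(v)\le\ar(v)\le1$ for all $v$.

\begin{lemma}[Exactly One Bidder]
\label{lem:one}
For every $v>1$, all $F_j(v)$ are positive, and
\[
\Big(1-\frac1v\Big)\sum_j\frac{p_j(v)}{F_j(v)}\ \le\ q_1(v)\ \le\ \frac1v,
\qquad\text{hence}\qquad\sum_jp_j(v)\le\frac1{v-1}.
\]
\end{lemma}

\begin{proof}
We have $\prod_kF_k(v)=1-q_1(v)\ge1-1/v>0$. The probability that exactly one value reaches $v$ is $\prod_kF_k(v)\cdot\sum_jp_j(v)/F_j(v)$, and it is at most $q_1(v)$.
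\end{proof}

Let $T=5/\eps$. We claim that capping both the reserve and the payment at $T$ costs little:
\begin{equation}
\label{eq:regular}
\int_0^TQ_{\min\{r,T\}}(v)\dv\ \ge\ \ar(r)-\frac2{T-1}.
\end{equation}
A union bound over pairs of bidders gives $q_2(v)\le\big(\sum_jp_j(v)\big)^2\le(v-1)^{-2}$ for $v>1$. So $\int_T^\infty q_2\le\frac1{T-1}$, which proves \eqref{eq:regular} for $r\le T$. For $r>T$, the left side of \eqref{eq:regular} equals
\begin{align*}
T\,q_1(T)&\ge\textstyle(1-\frac1T)\sum_jT\,p_j(T)/F_j(T) &&\why{Lemma~\ref{lem:one}}\\
&\ge\textstyle(1-\frac1T)\sum_jr\,p_j(r) &&\why{Part 1 of Fact~\ref{fact:single}}\\
&\ge\textstyle r\,q_1(r)-\frac1T &&\why{union bound, and $r\,q_1(r)\le1$}\\
&\ge\textstyle\ar(r)-\frac2{T-1}. &&\why{as $\int_r^\infty q_2\le\frac1{T-1}$}
\end{align*}
Now apply \eqref{eq:cap} to the reserve $\min\{r,T\}$ and use \eqref{eq:regular}:
\[
\ar(r)-\ar(\tr)\le\frac2{T-1}+12\sqrt{\beta T}\le\frac\eps2+\frac\eps2=\eps\cdot\opt .
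\]

\subsection{MHR Setting}
\label{sec:mhr}

For a continuous bidder, let $u_j=3$. A discrete bidder has $s_j\ge\Delta_j$ always, so $\Delta_j\le\ar(\Delta_j)\le1$; let $u_j$ be a multiple of $\Delta_j$ in $[3,4]$. In both cases, Part~2 of Fact~\ref{fact:single} gives $p_j(v)\le p_j(u_j)^{v/u_j}\le p_j(3)^{v/4}$ for $v\ge4$. By the union bound and Lemma~\ref{lem:one},
\[
Q_r(v)\le q_1(v)\le\sum_jp_j(3)^{v/4}\le\Big(\sum_jp_j(3)\Big)^{v/4}\le2^{-v/4}\qquad\text{for all }v\ge4 .
\]
Therefore $\int_0^\infty\sqrt{Q_r}\le4+\int_4^\infty2^{-v/8}\dv=4+\frac{4\sqrt2}{\ln2}<13$. Inequality~\eqref{eq:intro} with $T=\infty$ gives
\[
\ar(r)-\ar(\tr)\le156\sqrt\beta\le\eps\cdot\opt .
\]
All four parts of Theorem~\ref{thm} are now proved.

\section{Conclusion and Further Discussion}
\label{sec:conclusion}

The proof uses less than Theorem~\ref{thm} assumes. A distribution is quasi-regular in the sense of \cite{FJ24} if $v\,p_j(v)/F_j(v)$ is non-increasing, and quasi-MHR if $\frac1v\ln p_j(v)$ is non-increasing. These definitions immediately give the two parts of Fact~\ref{fact:single}, so Parts~3 and~4 hold for the larger families. Also, Section~\ref{sec:mhr} needs independence only to bound $\int_0^\infty\sqrt{q_1}$. If this integral is finite and at most $K\cdot\opt$, then $\tO(K^2\eps^{-2})$ samples suffice, even for values that are both correlated and unbounded.

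We have not optimized the absolute constants, and outside the regular setting they are larger than those of \cite{JLX23}. The factor $\ln\eps^{-1}$ also remains, since Algorithm~\ref{alg} has $\ln m$ built into $\beta$. For a single bidder, Jin, Tang, Wang and Zhang \cite{JTWZ26} recently removed this factor with other algorithms. It is natural to ask whether a narrower radius $w$ would do the same here.

\appendix

\section{Missing Proofs in Sections 2 and 3}
\label{app}

\subsection{Proof of Fact~\ref{fact:single}}
\label{app:single}

\begin{proof}
We may assume $p_j(v)>0$.

For Part~1, both $u$ and $v$ then lie in the support. The revenue curve $\rho$, defined by $\rho(p_j(z))=z\,p_j(z)$, has slope $\varphi_j(z)$ at the point $p_j(z)$, so it is concave. Since $p_j(v)\le p_j(u)<1$ and $\rho(1)\ge0$,
\[
u\,p_j(u)=\rho(p_j(u))\ge\frac{1-p_j(u)}{1-p_j(v)}\cdot\rho(p_j(v))\ge F_j(u)\cdot v\,p_j(v).
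\]

For Part~2, note that $\ln p_j\le L_j$. In the discrete case this holds because $\ln p_j(z)=L_j(\lceil z/\Delta_j\rceil\Delta_j)$ and $L_j$ is non-increasing. Concavity and $L_j(0)=0$ now give
\[
\ln p_j(v)\le L_j(v)\le\tfrac vu L_j(u)=\tfrac vu\ln p_j(u).\qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:band}}
\label{app:band}

\begin{fact}[Bernstein's Inequality {\cite[Chapter~2]{BLM13}}]
\label{fact:bernstein}
Let $X$ be the average of $m$ independent Bernoulli variables of mean $p$, and let $w>0$. Each of $\Pr[X\ge p+w]$ and $\Pr[X\le p-w]$ is at most $\exp\big(-\frac{mw^2}{2p(1-p)+2w/3}\big)$.
\end{fact}

\begin{proof}[Proof of Lemma~\ref{lem:band}]
It suffices to bound the failure probability by $\delta/2$ for a fixed $i$. Take independent uniform $U_1,\dots,U_m\in(0,1)$, and realize the $i$-th highest entry of sample $t$ as $\max\{v:q_i(v)\ge U_t\}$. The maximum exists because $q_i$ is left-continuous and tends to $0$. Then $\hq_i(v)=G(q_i(v))$ for all $v$, where $G(p)$ is the fraction of the $U_t$ that are at most $p$.

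For each $x\in\{0,\frac1m,\dots,1\}$, write $w=w(x)$ and consider the two bad events
\[
G(x+w)\le x\qquad\text{and}\qquad G(x-w)\ge x,
\]
omitting an event if its argument $p=x\pm w$ lies outside $[0,1]$. Each is a deviation of $G(p)$ by $w$ from its mean $p$. The function $z(1-z)$ is $1$-Lipschitz on $[0,1]$, and $w^2=w\sqrt{2\beta x(1-x)}+4\beta w\ge2\beta x(1-x)+4\beta w$. Hence
\[
2p(1-p)+2w/3\ \le\ 2x(1-x)+4w\ \le\ w^2/\beta .
\]
By Fact~\ref{fact:bernstein}, each bad event has probability at most $e^{-m\beta}=\frac\delta{8m}$. There are at most $2(m+1)\le4m$ of them, so with probability at least $1-\delta/2$ none occurs.

Suppose none occurs. Given $v$, let $x=\hq_i(v)=G(q_i(v))$. As $G$ is non-decreasing, $q_i(v)>x+w(x)$ would imply the first bad event for $x$, and $q_i(v)<x-w(x)$ would imply the second. So $|q_i(v)-x|\le w(x)$.
\end{proof}

\end{document}
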